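\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\seq}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\claim}{\hfill$\dashv_{\text{\scriptsize{claim}}}$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:sums}}
\newtheorem*{introC}{Theorem \ref{thm:count}}
\newtheorem*{introD}{Theorem \ref{thm:example}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
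\newtheorem{question}[theorem]{Question}

\title[Growth rates in stable expansions of $(\Z,+)$]{Growth rates in stable expansions of the group of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how dense a set $A\seq\N$ can be when $(\Z,+,A)$ is superstable. Such a set has at most $N^{o(1)}$ elements in any interval of length $N$, and this bound is optimal, already in $U$-rank $\omega$. The bound holds more generally for strongly stable expansions. We also prove a counting theorem for all definable sets in superstable expansions of $(\Z,+)$, and show that superstable subsets of $\N$ are sufficiently sparse. The last statement fails for stable sets: we give an explicit $A\seq\N$ such that $(\Z,+,A)$ is stable and $A-A=\Z$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One measure of a model theoretic tameness condition is what it says about the number of arithmetic points in a definable set. Pila and Wilkie \cite{PiWi} proved that a set definable in an o-minimal expansion of the real field has $O(N^\epsilon)$ rational points of height at most $N$ outside of its algebraic part. In finite rank, the Larsen--Pink inequality, generalized by Hrushovski and Wagner \cite{HrWa}, uses dimension to bound the intersection of a definable set with a finite subgroup. This article proves results of this kind for stable expansions of $\cZ=(\Z,+)$, a group whose proper expansions never have finite $U$-rank \cite{PaSk}.

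The central problem about such expansions, attributed to Goodrick in \cite{PaSk}, is to understand for which sets $A$ the structure $\cZ(A)=(\Z,+,A)$ is stable or superstable. The first examples, such as the powers of $2$, are due to Palac\'in and Sklinos \cite{PaSk} and Poizat \cite{PoZ}. They were followed by many sequences of at least geometric growth \cite{CoSS,LaPo}, by linear recurrences \cite{CoLa}, and by certain automatic sets \cite{Haw}. Conant \cite{CoMS} showed that lacunarity is unnecessary, by proving superstability for every subset of a finitely generated multiplicative submonoid of $\Z^+$. Strictly stable examples, and examples of $U$-rank greater than $\omega$, were built on the factorials in \cite{CDHJR} (see \cite{Gio} for recent work on the possible ranks).

All of these sets are very sparse. For instance, a monoid with $d$ generators has $O((\log N)^d)$ elements below $N$. Much less is known about the sparsity that stability \emph{forces}. To our knowledge, the best general result in the literature is Goldbring's theorem, included in \cite{CoSS}, that if $A\seq\N$ and $\cZ(A)$ is stable then every sumset of $A$ has upper Banach density $0$. Even in $U$-rank $\omega$, this leaves the whole range between $(\log N)^{O(1)}$ and $o(N)$. Our main result locates the threshold for superstability. It also applies to the larger class of \emph{strongly stable} theories, i.e., stable theories in which every type has finite weight.

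\begin{introA}$~$
\begin{enumerate}[$(a)$]
\item Suppose $A\seq\N$ and $\cZ(A)$ is superstable, or just strongly stable. For every $\epsilon>0$ there is $C$ such that $|A\cap I|\leq C|I|^{\epsilon}$ for all finite intervals $I\seq\Z$.
\item Suppose $g\colon\Z^+\to\R^+$ is $O(N^\epsilon)$ for every $\epsilon>0$. Then there is $A\seq\N$ such that $\cZ(A)$ is superstable of $U$-rank $\omega$ and $|A\cap[1,N]|\geq g(N)$ for all sufficiently large $N$.
\end{enumerate}
\end{introA}

So if the $n^{\text{th}}$ element of $A\seq\N$ is bounded by a fixed polynomial in $n$, even just infinitely often, then $\cZ(A)$ is not superstable. For the primes or the $k^{\text{th}}$ powers one knows more, because a sumset is cofinite in $\N$ and therefore defines the ordering. That argument does not extend, since a set of polynomial growth can have all of its sumsets of Banach density $0$. Part $(a)$ comes instead from a statement about arbitrary finite subsets of $A$, which has the form of the sum-product theorem of Bourgain and Chang \cite{BoCh}, with stability in place of multiplicative structure. We write $\Sigma_k(A)$ for the set of sums of at most $k$ elements of $A$, with repetitions allowed.

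\begin{introB}
Let $A\seq\Z$ be definable in a strongly stable expansion of $\cZ$. Assume that no $\Sigma_k(A)$ contains a coset of a nontrivial subgroup of $\Z$ (e.g., $A\seq\N$). Then for every $b\geq1$ there is $k$ such that $|\Sigma_k(F)|\geq|F|^b$ for all finite $F\seq A$.
\end{introB}

For superstable expansions we can count points in every definable set. In this case, the leading term of the $U$-rank gives each definable $X\seq\Z^r$ a rational dimension $\dim X\in[0,r]$, normalized so that $\dim\Z=1$ (see Definition \ref{def:dim}).

\begin{introC}
Let $X\seq\Z^r$ be definable in a superstable expansion of $\cZ$. For every $\epsilon>0$ there is $C$ such that every translate of $\{1,\ldots,N\}^r$ contains at most $CN^{\dim X+\epsilon}$ points of $X$.
\end{introC}

We also show that the subsets of $\Z$ of dimension $0$ are precisely the definable sets that are \emph{sufficiently sparse} in the sense of \cite{CoSS,CoMS}, and that these include all definable subsets of $\N$ (Theorem \ref{thm:sparse}). Thus the sparsity hypothesis used in those papers to prove superstability is a necessary one. It is not necessary for stability, as our last result shows.

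\begin{introD}
Let $A=\{n!:n\geq1\}\cup\{n!+(-1)^n\lfloor n/2\rfloor:n\geq1\}$. Then $\cZ(A)$ is stable but not superstable, and $A-A=\Z$.
\end{introD}

We have not been able to prove Theorem \ref{thm:main}$(a)$ for all stable $\cZ(A)$. In that generality we only obtain a bound $C|I|^{1-\epsilon}$ for some $\epsilon>0$ depending on $A$ (see Proposition \ref{prop:power} and Question \ref{ques:stable}).

The idea behind the main theorem is as follows. If $F$ has polynomial size in an interval, then adding $F$ to a long sumset of $F$ hardly increases its size. We choose infinitely many sumsets for which these increases are summable on the logarithmic scale, and take independent typical elements $u_1,u_2,\ldots$ from them. Counting produces a single $c\neq0$ such that $u_i+c$ has the same type as $u_i$ for every $i$. Since non-generic types in a stable expansion of $\cZ$ have trivial stabilizer, $c$ forks with every $u_i$, and so it has infinite weight. The counting uses Hrushovski's coarse dimension \cite{HrPD}. The method of comparing such a dimension with a model theoretic rank, in order to find a subgroup, comes from \cite{HrWa} and \cite[Section 5]{HrAG}.

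\section{Stabilizers and coarse dimension}\label{sec:background}

Throughout the paper, expansions of $\cZ$ are in countable languages with a constant for $1$, and \emph{definable} allows parameters. We refer to \cite{Pibook} for forking and $U$-rank. Let $[n]=\{1,\ldots,n\}$ and $\pm A=A\cup(-A)$. The set $\Sigma_k(A)$ includes the empty sum $0$.

\begin{definition}$~$
\begin{enumerate}
\item A set $A\seq\Z$ is \textbf{sufficiently sparse} if no $\Sigma_k(\pm A)$ contains a nontrivial subgroup of $\Z$.
\item A stable theory is \textbf{strongly stable} if there do not exist a model $M$, a finite tuple $c$, and an infinite $M$-independent sequence $(u_i)$ such that $c$ forks with every $u_i$ over $M$.
\end{enumerate}
\end{definition}

Superstable theories are strongly stable, since in the forbidden situation the types $\tp(c/Mu_1\ldots u_i)$ form an infinite forking chain. A stable theory is strongly stable exactly when it is strongly dependent \cite{Adler}. For comparison, $\cZ$ has no proper stable expansion of finite dp-rank \cite{CoPi}.

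For the rest of this section, fix a stable expansion $\cM$ of $\cZ$ in a language $\cL$, and a monster model $G\succeq\cM$. A definable set is \textbf{generic} if finitely many of its translates cover the group, and a $1$-type is \textbf{generic} if it contains only generic sets. We use the following standard facts on stable groups (see \cite[Section 1.6]{Pibook} and \cite[Chapters 1 and 5]{PoSG}).

\begin{fact}\label{fact:groups}$~$
\begin{enumerate}[$(a)$]
\item \textnormal{(Baldwin--Saxl)} Finite intersections of uniformly definable subgroups satisfy the descending chain condition.
\item A finite union of non-generic definable sets is non-generic. Every definable $X\seq G$ differs by a non-generic set from a union of cosets of some definable subgroup of finite index.
\item Let $M\prec G$ and $p\in S_1(M)$, and let $\mathbf p$ be the global nonforking extension of $p$. Then $\Stab(p)=\{c\in G:\mathbf p+c=\mathbf p\}$ is an intersection of definable subgroups. If these all have finite index then $p$ is generic.
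\item In $(c)$, suppose $u$ and $u+c$ both realize $p$, and $u$ is independent from $c$ over $M$. Then $c\in\Stab(p)$.
\end{enumerate}
\end{fact}

For $(d)$, recall that $\mathbf p+c$ then extends $p$ and has the same translation-invariant local ranks as $\mathbf p$. What is special about the integers is the next observation.

\begin{lemma}\label{lem:subgroups}
Every nontrivial definable subgroup of $G$ contains $mG$ for some integer $m\geq1$, and so has finite index.
\end{lemma}
\begin{proof}
Fix a formula $\varphi(x,\bar y)$. A finite intersection of nontrivial subgroups of $\Z$ is nontrivial, and so lies in only finitely many subgroups. By Fact \ref{fact:groups}$(a)$, instances of $\varphi$ therefore define only finitely many nontrivial subgroups of $\Z$. These all contain some fixed $m\Z\neq\{0\}$, and this is a first-order statement about $\varphi$.
\end{proof}

\begin{lemma}\label{lem:periodic}
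Let $X\seq\Z$ be definable in $\cM$. Then $X$ differs from a periodic set by a non-generic set. If $X$ is generic then $X+X$ contains a coset of a nontrivial subgroup of $\Z$.
\end{lemma}
\begin{proof}
The first statement follows from Fact \ref{fact:groups}$(b)$. If $X$ is generic, it gives a coset $m\Z+r$, with $m\geq 1$, such that $Y=(m\Z+r)\setminus X$ is non-generic. For $z\in m\Z+2r$, the non-generic set $Y\cup(z-Y)$ omits some $x\in m\Z+r$. Then $x$ and $z-x$ are both in $X$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $M\prec G$ and $u\in G$. Each of the following implies that $\tp(u/M)$ is generic.
\begin{enumerate}[$(a)$]
\item There is $c\neq0$, independent from $u$ over $M$, with $\tp(u+c/M)=\tp(u/M)$.
\item There is $a\notin M$ which is independent from $u$ over $M$, and also independent from $a+u$ over $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ follows from Fact \ref{fact:groups}$(c,d)$ and Lemma \ref{lem:subgroups}. For $(b)$, let $t=a+u$, and let $a'$ realize the nonforking extension of $\tp(a/M)$ to $Mau$. Then $c=a-a'$ is nonzero and independent from $u$ over $M$. By stationarity, $a$ and $a'$ have the same type over $Mt$. So $u=t-a$ and $u+c=t-a'$ have the same type over $M$, and $(a)$ applies.
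\end{proof}

We now set up the counting. Let $\Z^*\prec G$ be an ultrapower of $\cM$ by a nonprincipal ultrafilter on $\Z^+$. Fix an infinite positive $\xi\in\Z^*$ and finitely many internal sets. Enlarge $\cL$ to a countable language $\cL^+$ of internal relations, which names these sets, so that
\[
\{\bar b:|\varphi(\Z^*,\bar b)|\leq\xi^{\gamma}\}\text{ is $\emptyset$-definable in $\cL^+$}\tag{$\dagger$}
\]
for every $\cL^+$-formula $\varphi(\bar x,\bar y)$ and rational $\gamma>0$. Here $|\cdot|$ is internal cardinality. Such a language is obtained by adding predicates in $\omega$ stages. The resulting $\cL^+$-structure is an ultraproduct, and so is $\aleph_1$-saturated. We write $\tp^+$ for $\cL^+$-types. Forking, genericity, and $U$-rank always refer to the stable language $\cL$.

\begin{definition}
The \textbf{coarse dimension} $\delta(X)\in[0,\infty]$ of a nonempty internal set $X$ is the standard part of $\log|X|/\log\xi$. For a finite tuple $\bar a$ and a countable set $C\seq\Z^*$, let $\delta(\bar a/C)$ be the infimum of $\delta(X)$ over all $X$ in $\tp^+(\bar a/C)$.
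\end{definition}

Coarse dimension is preserved by definable bijections, and all tuples to which we apply it will have finite coarse dimension. The next fact is from \cite[Section 2]{HrPD} (see also \cite[Section 2]{BaBr}).

\begin{fact}\label{fact:delta}
Let $C\seq D\seq\Z^*$ be countable.
\begin{enumerate}[$(a)$]
\item $\delta(\bar a\bar b/C)=\delta(\bar a/C\bar b)+\delta(\bar b/C)$.
\item If $X\neq\emptyset$ is $\cL^+$-definable over $C$, then $\delta(\bar a/C)=\delta(X)$ for some $\bar a\in X$.
\item For any $\bar a$, there is $\bar a'\models\tp^+(\bar a/C)$ such that $\delta(\bar a'/D)=\delta(\bar a/C)$.
\end{enumerate}
\end{fact}

Coheirs let us arrange independence for $\delta$ and for forking at the same time.

\begin{lemma}\label{lem:coheir}
Let $M$ be a countable $\cL^+$-elementary substructure of $\Z^*$, and suppose $\tp^+(u/M\bar v)$ is finitely satisfiable in $M$. Then $u$ is independent from $\bar v$ over $M$, and $\delta(u\bar v/M)=\delta(u/M)+\delta(\bar v/M)$.
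\end{lemma}
\begin{proof}
The $\cL$-type of $u$ over $M\bar v$ is finitely satisfiable in $M$, and so does not fork over $M$. Suppose $\varphi(\bar v,u)$ holds and $|\varphi(\Z^*,u)|\leq\xi^\gamma$, where $\varphi$ is an $\cL^+$-formula over $M$ and $\gamma$ is rational. By $(\dagger)$ and finite satisfiability, both statements remain true with $u$ replaced by some element of $M$. So $\delta(\bar v/M)\leq\gamma$. This shows $\delta(\bar v/Mu)=\delta(\bar v/M)$, and we conclude by Fact \ref{fact:delta}$(a)$.
\end{proof}

\section{Strongly stable expansions}\label{sec:strong}

This section is devoted to the main theorem.

\begin{theorem}\label{thm:main}$~$
\begin{enumerate}[$(a)$]
\item Suppose $A\seq\N$ and $\cZ(A)$ is superstable, or just strongly stable. For every $\epsilon>0$ there is $C$ such that $|A\cap I|\leq C|I|^{\epsilon}$ for all finite intervals $I\seq\Z$.
\item Suppose $g\colon\Z^+\to\R^+$ is $O(N^\epsilon)$ for every $\epsilon>0$. Then there is $A\seq\N$ such that $\cZ(A)$ is superstable of $U$-rank $\omega$ and $|A\cap[N]|\geq g(N)$ for all sufficiently large $N$.
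\end{enumerate}
\end{theorem}

\subsection{Sumsets of finite subsets}

\begin{theorem}\label{thm:sums}
Let $A\seq\Z$ be definable in a strongly stable expansion of $\cZ$. Assume that no $\Sigma_k(A)$ contains a coset of a nontrivial subgroup of $\Z$. Then for every $b\geq1$ there is $k$ such that $|\Sigma_k(F)|\geq|F|^b$ for all finite $F\seq A$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:periodic}, no $\Sigma_k(A)$ is generic. Suppose the conclusion fails for $b$. For each $k\geq 1$, choose a finite $F_k\seq A$ with $|\Sigma_k(F_k)|<|F_k|^b$. Then $|F_k|\geq2$, so $|\Sigma_k(F_k)|>k$, and thus $|F_k|\to\infty$. Let $F\seq\Z^*$ be the ultraproduct of the sets $F_k$. We use coarse dimension with $\xi=|F|$ and with $F$ named in $\cL^+$. Fix a countable $\cL^+$-elementary substructure $M$ of $\Z^*$.

Let $d_k=\delta(\Sigma_k(F))$ for $k\in\N$. This sequence is weakly increasing, and it is bounded by $b$ since $|\Sigma_k(F_l)|<|F_l|^b$ for all $l\geq k$. So we may choose $k_1,k_2,\ldots$ such that
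\[
\sum_{i=1}^\infty(d_{k_i+1}-d_{k_i})\leq\frac12.
\]
By Fact \ref{fact:delta}$(b)$, each $\Sigma_{k_i}(F)$ contains an $\cL^+$-type over $M$ of coarse dimension $d_{k_i}$. Recursively, let $u_i\in\Z^*$ realize a coheir of this type over $Mu_1\ldots u_{i-1}$. By Lemma \ref{lem:coheir}, the sequence $(u_i)$ is independent over $M$, and
\[
\delta(u_1\ldots u_r/M)=d_{k_1}+\ldots+d_{k_r}
\]
for all $r$. Choose $a\in F$ with $\delta(a/Mu_1u_2\ldots)=1$, and set $t_i=a+u_i\in\Sigma_{k_i+1}(F)$. The tuples $(a,u_1,\ldots,u_r)$ and $(a,t_1,\ldots,t_r)$ are interdefinable. So, by Fact \ref{fact:delta}$(a)$,
\begin{align*}
\delta(a/Mt_1\ldots t_r)&=\delta(au_1\ldots u_r/M)-\delta(t_1\ldots t_r/M)\\
&\geq1+\sum_{i=1}^rd_{k_i}-\sum_{i=1}^rd_{k_i+1}\geq\frac12.
\end{align*}
Let $C=M\cup\{t_i:i\geq1\}$. Since $r$ was arbitrary, $\delta(a/C)\geq\frac12$. By Fact \ref{fact:delta}$(c)$, with $D=Ca$, there is $a'\neq a$ realizing $\tp^+(a/C)$. Set $c=a-a'$.

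For every $i$, the elements $u_i=t_i-a$ and $u_i+c=t_i-a'$ have the same type over $M$. This type contains $\Sigma_{k_i}(A)$, and so is not generic. By Lemma \ref{lem:key}$(a)$, $c$ forks with $u_i$ over $M$. As $(u_i)$ is independent over $M$, this contradicts strong stability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(a)$]
A subset of $\N$ contains no coset of a nontrivial subgroup of $\Z$, so Theorem \ref{thm:sums} applies. Fix $b\geq\max\{1,1/\epsilon\}$, and let $k$ be as in that theorem. For any nonempty finite interval $I$,
\[
|A\cap I|^b\leq|\Sigma_k(A\cap I)|\leq|\Sigma_k(I)|\leq(k+1)^2|I|.\qedhere
\]
\end{proof}

\subsection{Optimality}

Let $A^{\cZ}$ denote the structure on $A\seq\Z$ whose relations are the traces of $\cZ$-definable sets. By quantifier elimination, it is generated by the solution sets of linear equations together with the unary predicates $A\cap(m\Z+r)$ (see \cite[Proposition 2.11]{CoMS}). In the next fact, superstability and the upper bound on the rank are due to Conant and Laskowski \cite[Section 2]{CoLa}, and the lower bound is from \cite{PaSk}.

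\begin{fact}\label{fact:CL}
If $A\seq\N$ is infinite and $A^{\cZ}$ is superstable of $U$-rank $1$, then $\cZ(A)$ is superstable of $U$-rank $\omega$.
\end{fact}

We use the greedy construction of Sidon sets, due to Mian and Chowla \cite{MiCh}, with a slowly growing list of forbidden equations.

\begin{proof}[Proof of Theorem \ref{thm:main}$(b)$]
We may assume $g(N)\to\infty$. Let $N_n$ be the least $N$ such that $g(N)>n-1$. By assumption, $\log N_n/\log n\to\infty$. So there is a weakly increasing unbounded sequence $(k_n)$ of positive integers such that $n^{4k_n}\leq N_n$ for all large $n$. Set $a_1=1$. For $n\geq2$, let $a_n$ be the least integer greater than $a_{n-1}$ such that
\[
ja_n\notin\Sigma_{k_n}(\pm\{a_1,\ldots,a_{n-1}\})\quad\text{for all }j\in[k_n].
\]
This condition excludes at most $k_n(2n-1)^{k_n}<n^{3k_n}$ integers. Hence $a_n-a_{n-1}\leq n^{3k_n}$, and so $a_n\leq n^{4k_n}$. Let $A=\{a_n:n\geq1\}$. If $N$ is large and $n=\lceil g(N)\rceil$, then $a_n\leq N_n\leq N$. Thus $|A\cap[N]|\geq g(N)$.

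Consider an equation $c_1x_1+\ldots+c_lx_l=r$ over $\Z$. Choose $n_0\geq2$ such that $k_{n_0}\geq|r|+\sum_i|c_i|$. In any solution from $A$, each $a_n$ with $n\geq n_0$ has total coefficient $0$, since the largest exception would violate the definition of $a_n$. So the solution set is invariant under all permutations of $A$ fixing $a_1,\ldots,a_{n_0-1}$, and is therefore definable from equality. Altogether, $A^{\cZ}$ is interdefinable with an infinite set with unary predicates, which is superstable of $U$-rank $1$. Now apply Fact \ref{fact:CL}.
\end{proof}

\section{Counting in superstable expansions}\label{sec:super}

In this section, $\cM$ is a superstable expansion of $\cZ$. Write $U(\cM)=\omega^\alpha\cdot n+\beta$, where $1\leq n<\omega$ and $\beta<\omega^\alpha$. Recall that generic types have rank $U(\cM)$, and that Lascar's inequalities give
\[
U(\bar a/C\bar b)+U(\bar b/C)\leq U(\bar a\bar b/C)\leq U(\bar a/C\bar b)\oplus U(\bar b/C),
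\]
where $\oplus$ is the natural sum. In particular, every finite tuple has rank below $\omega^{\alpha+1}$.

\begin{definition}\label{def:dim}
If $U(\bar a/C)=\omega^\alpha\cdot m+\beta'$ with $\beta'<\omega^\alpha$, set $\dim(\bar a/C)=m/n$. For a nonempty definable $X\seq\Z^r$, let $\dim X$ be the maximum of $\dim(\bar a/\Z)$ over $\bar a\in X(G)$. Set $\dim\emptyset=0$.
\end{definition}

By Lascar's inequalities, $\dim(\bar a\bar b/C)=\dim(\bar a/C\bar b)+\dim(\bar b/C)$. A single element has dimension at most $1$, and generic elements have dimension exactly $1$.

\begin{theorem}\label{thm:count}
Let $X\seq\Z^r$ be definable in $\cM$. For every $\epsilon>0$ there is $C$ such that $|X\cap(\bar c+[N]^r)|\leq CN^{\dim X+\epsilon}$ for all $\bar c\in\Z^r$ and $N\geq1$.
\end{theorem}

The proof compares $\delta$ with $\dim$, as in \cite{HrWa}. A difference is that here a set of dimension $0$ need not be finite. We deal with this by minimizing the full ordinal rank.

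\begin{lemma}\label{lem:LP}
Fix an infinite positive $\xi\in\Z^*$, and assume $[-\xi,\xi]$ is named in $\cL^+$. Let $\Gamma=\bigcup_{k\in\N}[-k\xi,k\xi]$. Then $\delta(\bar a/C)\leq\dim(\bar a/C)$ for every finite tuple $\bar a$ from $\Gamma$ and every countable $C\seq\Z^*$.
\end{lemma}
\begin{proof}
Set $e(\bar a/C)=\delta(\bar a/C)-\dim(\bar a/C)$. Then $e$ is additive, so it suffices to consider single elements. Note that $\Gamma$ is a group, and that $\delta(a/C)\leq1$ for $a\in\Gamma$. Let $e^*\leq1$ be the supremum of $e(a/C)$ over $a\in\Gamma$ and countable $C$, and suppose $e^*>0$.

Among all such pairs with $e(a/C)>0$, choose one with $U(a/C)$ minimal. Set $\eta=e(a/C)$. Choose $u\in\Gamma$ and a countable set $D$ with $e(u/D)>e^*-\eta$. Let $M\prec\Z^*$ be a countable model containing $C\cup D$. Using Fact \ref{fact:delta}$(c)$ twice, we may assume that $\delta(u/M)=\delta(u/D)$, and then that $\delta(a/Mu)=\delta(a/C)$. Since $\dim$ cannot increase when parameters are added,
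\[
e(u/M)>e^*-\eta\geq0\qquad\text{and}\qquad e(a/Mu)\geq\eta.
\]
Let $t=a+u\in\Gamma$. By additivity,
\[
e(a/Mt)=e(a/Mu)+e(u/M)-e(t/M)>\eta+(e^*-\eta)-e^*=0.
\]
By minimality, $U(a/Mu)=U(a/C)=U(a/Mt)$. So, over $M$, the element $a$ is independent from $u$ and also from $t$. Moreover $a\notin M$, as $\delta(a/M)\geq\eta$. By Lemma \ref{lem:key}$(b)$, $\tp(u/M)$ is generic. But then $e(u/M)=\delta(u/M)-1\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
If the theorem fails for $\epsilon$ then, for each $j\geq 1$, there are $\bar c_j$ and $N_j$ such that $|X\cap(\bar c_j+[N_j]^r)|>jN_j^{\dim X+\epsilon}$. This forces $N_j\to\infty$. Let $\bar c$ and $\xi$ be the classes of $(\bar c_j)$ and $(N_j)$ in the ultrapower, and name $[1,\xi]$ and $[-\xi,\xi]$ in $\cL^+$. By Fact \ref{fact:delta}$(b)$, there is $\bar a\in[1,\xi]^r$ such that $\bar a+\bar c\in X(\Z^*)$ and $\delta(\bar a/\bar c)\geq\dim X+\epsilon$. But $\dim(\bar a/\bar c)\leq\dim X$, which contradicts Lemma \ref{lem:LP}.
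\end{proof}

Next we describe the subsets of $\Z$ of dimension $0$.

\begin{theorem}\label{thm:sparse}
Let $A\seq\Z$ be definable in $\cM$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $\dim A=0$.
\item $A$ is sufficiently sparse.
\item No $\Sigma_k(A)$ contains a coset of a nontrivial subgroup of $\Z$.
\end{enumerate}
In particular, if $A\seq\N$ and $\cZ(A)$ is superstable, then $A$ is sufficiently sparse.
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$. By additivity, $\Sigma_k(\pm A)$ has dimension $0$. A nontrivial subgroup of $\Z$ has dimension $1$.

$(ii)\Rightarrow(iii)$. If $\Sigma_k(A)$ contains $m\Z+r$ then $\Sigma_{2k}(\pm A)$ contains $m\Z$.

$(iii)\Rightarrow(i)$. Suppose $\dim A>0$. Among all types in $A$ of positive dimension, over all parameter sets, choose $p$ of minimal $U$-rank. We may assume $p$ is over a model $M$. Let $(a_i)_{i\geq1}$ be a Morley sequence in $p$, and set $s_k=a_1+\ldots+a_k$. Then
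\[
\dim(s_{k+1}/M)\geq\dim(s_{k+1}/Ma_{k+1})=\dim(s_k/M).
\]
These dimensions lie in the finite set $\{0,\frac1n,\ldots,1\}$, so equality holds for some $k$. For this $k$,
\[
\dim(a_{k+1}/Ms_{k+1})=\dim(a_{k+1}s_k/M)-\dim(s_{k+1}/M)=\dim(a_{k+1}/M)>0.
\]
By minimality of $U(p)$, $a_{k+1}$ is independent from $s_{k+1}$ over $M$. So $\tp(s_k/M)$ is generic by Lemma \ref{lem:key}$(b)$, and hence $\Sigma_k(A)$ is generic. By Lemma \ref{lem:periodic}, $\Sigma_{2k}(A)$ contains a coset of a nontrivial subgroup.
\end{proof}

\section{Arbitrary stable expansions}\label{sec:stable}

\subsection{A power saving}

Stability alone gives a weaker bound. The proof combines a standard stabilizer argument with Szemer\'edi's cube lemma \cite{Sz}. For related quantitative results in finite groups, see \cite{TeWo,CoQS}. An \textbf{$m$-cube} is a set of the form $\{x+\sum_{i\in S}d_i:S\seq[m]\}$, where each $d_i$ is nonzero.

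\begin{proposition}\label{prop:power}
Let $X\seq\Z$ be non-generic and definable in a stable expansion of $\cZ$. Then there is $m\geq1$ such that $X$ contains no $m$-cube. Consequently, $X$ contains no arithmetic progression of length $m+1$, and $|X\cap I|\leq4|I|^{1-2^{1-m}}$ for every nonempty finite interval $I$. In particular, this applies to all definable subsets of $\N$.
\end{proposition}
\begin{proof}
Suppose $X$ contains $m$-cubes for all $m$. By compactness, there are nonzero $d_1,d_2,\ldots\in G$ such that the sets $X_0=X(G)$ and $X_{j+1}=X_j\cap(X_j-d_{j+1})$ are all nonempty. Let $\varphi(x,y)$ be the formula $x+y\in X$. The space of global $\varphi$-types is scattered by stability, and $G$ acts on it by translation. The Cantor--Bendixson rank and degree of $X_j$ are eventually constant. So, for some $j$, the sets $X_j$ and $X_{j+1}$ contain the same finite nonempty set $P$ of $\varphi$-types of maximal rank. Since $X_{j+1}+d_{j+1}\seq X_j$, translation by $d_{j+1}$ permutes $P$. Thus any $p\in P$ has nontrivial stabilizer.

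This stabilizer is definable, because $p$ is, and so it contains some $nG\neq\{0\}$ by Lemma \ref{lem:subgroups}. Hence any finitely many translates of $X_0$ by elements of $nG$ have a common point. On the other hand, each set $(nG+r)\setminus X_0$ is generic by Fact \ref{fact:groups}$(b)$. So finitely many translates of $G\setminus X_0$ by elements of $nG$ cover $G$. This is a contradiction.

Now let $|I|=N$. If $Y\seq I$ and $|Y|\geq2$, then there is $d\in[N]$ such that $Y'=Y\cap(Y-d)$ has at least $\binom{|Y|}{2}/N$ elements, and so $|Y'|/4N\geq(|Y|/4N)^2$. If $|X\cap I|\geq4N^{1-2^{1-m}}$, this step can be performed $m$ times starting from $X\cap I$, and it produces an $m$-cube in $X$.
\end{proof}

\begin{remark}
Question 4.9 of \cite{CoMS} asks whether an $o(n)$ perturbation of a geometric sequence can be unstable. This happens for arbitrarily slow perturbations. Let $g\colon\N\to\N$ be weakly increasing and take every value at least twice. Set $a_n=2^n+g(n)$, $A=\{a_n:n\in\N\}$, and $X=\{2a-a':a,a'\in A\}$. The numbers $2a_n-a_{n+1}$ cover $\N$ and are all at least $-1$. If $m\neq n+1$ and $l=\max\{m,n+1\}$, then $|2a_n-a_m|\geq2^{l-1}-l$. So $|X\cap[-N,0]|$ is $O((\log N)^2)$, and $X$ does not differ from a periodic set by a set of density $0$. By Lemma \ref{lem:periodic} and Proposition \ref{prop:power}, $\cZ(A)$ is unstable.
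\end{remark}

\begin{question}\label{ques:stable}
If $A\seq\N$ and $\cZ(A)$ is stable, must $|A\cap[N]|$ be $O(N^\epsilon)$ for every $\epsilon>0$?
\end{question}

By the proof of Theorem \ref{thm:sums}, a counterexample would have a type of infinite weight in $A-A$.

\subsection{A stable set that is not sufficiently sparse}

We finish by showing that the last statement of Theorem \ref{thm:sparse} fails for stable sets.

\begin{theorem}\label{thm:example}
Let $A=\{n!:n\geq1\}\cup\{n!+(-1)^n\lfloor n/2\rfloor:n\geq1\}$. Then $\cZ(A)$ is stable but not superstable, and $A-A=\Z$.
\end{theorem}

The sequence $z_n=(-1)^n\lfloor n/2\rfloor$, for $n\geq1$, lists each integer exactly once. Define $f\colon\Z\to\Z$ by $f(z_n)=n!$, so that $A=\{f(x),f(x)+x:x\in\Z\}$. We will prove that $(\Z,+,f)$ is stable. The argument is modeled on the theory of free projective planes \cite{Hall,HyPa}, from which we borrow the term ``confined''.

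From now on, $G$ is a monster model for $(\Z,+,1,f,<)$. The ordering is only a tool: types and elementary maps refer to the reduct without it. Write $u\ll v$ if $k|u|<|v|$ for all $k\in\N$, and $u\asymp v$ if neither $u\ll v$ nor $v\ll u$. We need two properties of $f$.
\begin{enumerate}[(F1)]
\item If $x\notin\Z$ then $f(x)$ is divisible by every positive integer. If also $f(y)<f(x)$, then $x,y,f(y)\ll f(x)$.
\item Given $y\in G$ and a small set $B$, there is $y'$, congruent to $y$ modulo every positive integer, such that $b\ll y'$ for all $b\in B$ and $y'\not\asymp f(x)$ for all $x\in G$.
\end{enumerate}
The first is clear. For the second, take an infinite $n\in G$ above every $|b|$, and use saturation to find $y'$ with the required residues and with $n!\ll y'\ll(n+1)!$.

For $B\seq G$, let $\langle B\rangle$ be the smallest pure subgroup containing $B\cup\{1\}$. Any homomorphism $\langle B\rangle\to G$ fixing $1$ preserves residues modulo every positive integer, and therefore has pure image.

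\begin{definition}
A \textbf{confining system} is a tuple $\lambda=(\lambda_1,\ldots,\lambda_m)$, with $m\geq1$, where $\lambda_i(\bar t)$ is an integer linear combination of $t_1,\ldots,t_m,f(t_1),\ldots,f(t_m)$ in which $f(t_i)$ has nonzero coefficient. We only evaluate $\lambda$ on tuples of distinct elements. Let $B=\langle B\rangle$ be small.
\begin{enumerate}
\item A set $T=\{t_1,\ldots,t_m\}$ is \textbf{confined over $B$} if $\lambda(\bar t)\in B^m$ for some confining system $\lambda$. Equivalently, $f(t)\in\langle B\cup T\cup f(T\setminus\{t\})\rangle$ for all $t\in T$.
\item $B$ is \textbf{closed} if $T\cup f(T)\seq B$ whenever $T$ is confined over $B$.
\end{enumerate}
An \textbf{isomorphism} between closed sets is a group isomorphism which fixes $1$ and preserves the relation $y=f(x)$ in both directions.
\end{definition}

We record four observations.
\begin{enumerate}[(C1)]
\item If $T$ is confined over $B$ and $S\cup f(S)\seq B$, then $T\setminus S$ is empty or confined over $B$.
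\item If $\bar t$ and $\bar t'$ are disjoint and $\lambda(\bar t)-\lambda(\bar t')\in B^m$, then $\bar t\cup\bar t'$ is confined over $B$.
\item $\Z$ is closed.
\item Every small elementary substructure $B\prec G$ is closed.
\end{enumerate}
The first two are immediate. If (C3) fails then, by (C1), some $\bar t$ disjoint from $\Z$ satisfies $\lambda(\bar t)\in\Z^m$. Taking $i$ with $f(t_i)$ largest, (F1) gives $\lambda_i(\bar t)\asymp f(t_i)$, which is infinite. If (C4) fails then, by (C1), some $\bar t$ disjoint from $B$ satisfies $\lambda(\bar t)\in B^m$. There is then $\bar t'$ in $B$ with $\lambda(\bar t')=\lambda(\bar t)$, which contradicts (C2) and (C3).

\begin{lemma}\label{lem:bnf}
Every isomorphism $h\colon B\to B'$ between closed sets is elementary.
\end{lemma}
\begin{proof}
By (C4) and back-and-forth, it suffices to fix a small $C\prec G$ containing $B$, and extend $h$ to an isomorphism from $C$ onto a closed set.

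We first reduce to the case $f(B)\seq B$. Suppose $s\in B$ and $f(s)\notin B$. By (F1), $B_1:=\langle B,f(s)\rangle=B\oplus\Q f(s)$. If $T$ is confined over $B_1$ and $s\notin T$, then either $T$ or $T\cup\{s\}$ is confined over $B$, and so $T\cup f(T)\seq B$. By (C1), it follows that $B_1$ is closed, and that $(s,f(s))$ is the only new point of the graph of $f$ in $B_1$. The same holds for $B'$ and $h(s)$. So sending $f(s)$ to $f(h(s))$ extends $h$ to an isomorphism between closed sets. Iterating, and taking unions at limit stages, we may assume $f(B)\seq B$ and $f(B')\seq B'$.

\medskip
\noindent\textit{Claim}: Let $S\seq C\setminus B$ be finite, and $W=\langle B\cup S\cup f(S)\rangle$. Then $h$ extends to an injective homomorphism $h_S\colon W\to G$, commuting with $f$ on $B\cup S$, such that every set confined over $h_S(W)$ is contained in $h_S(B\cup S)$.

\noindent\textit{Proof}: No nonempty subset of $S$ is confined over $B$. Removing one element at a time, we may therefore enumerate $S$ as $s_1,\ldots,s_l$ so that
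\[
f(s_j)\notin\langle B,s_1,\ldots,s_j,f(s_1),\ldots,f(s_{j-1})\rangle
\]
for all $j$. We extend $h$ to $s_1,f(s_1),\ldots,s_l,f(s_l)$ in turn, passing to pure closures at each step. If $s_j$ is not yet in the domain, choose its image $s_j'$ by (F2), with the same residues as $s_j$ and dominating the current range. Otherwise its image $s_j'$ is already determined. Then send $f(s_j)$ to $f(s_j')$.

Call the elements chosen by (F2), and the elements $f(s_j')$, \emph{new}. We check inductively that the new elements dominate $B'$ and lie in distinct $\asymp$-classes. Given this at some stage, the map so far is injective, and every element of its range outside $B'$ is $\asymp$ to a new element. So the $s_j'$ are distinct and dominate $B'$, and (F1) and (F2) give the inductive step. Each extension also respects residues, by (F1) and (F2), and so does extend to the pure closure. This defines $h_S$.

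Let $W'=h_S(W)$. If the last assertion of the claim fails then, by (C1), there are a confining system $\lambda$ and a tuple $\bar t$, disjoint from $B'\cup\{s'_1,\ldots,s'_l\}$, such that each $w_i:=\lambda_i(\bar t)$ is in $W'$. Say $f(t_1)$ is the largest $f(t_i)$. Then $w_1\asymp f(t_1)$, and no new element is $\asymp f(t_1)$. So $w_1\in B'$. Every element of $W'\setminus B'$ dominates $w_1$, whereas no $w_i$ dominates $f(t_1)$. Hence every $w_i$ is in $B'$, which contradicts that $B'$ is closed.\claim
\medskip

Fix an ultrafilter on the finite subsets $S$ of $C\setminus B$, containing $\{S:c\in S\}$ for each $c\in C\setminus B$. By saturation there is $h^*\colon C\to G$ such that, for every finite tuple $\bar c$ from $C$, the type of $h^*(\bar c)$ over $B'$ is the ultralimit of the types of $h_S(\bar c)$ over $B'$. Then $h^*$ is an injective homomorphism which extends $h$ and commutes with $f$. It remains to show that $h^*(C)$ is closed.

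If not then, by (C1), some equation $\lambda(\bar x)=h^*(\bar c)$, with $\lambda$ confining, has a solution $\bar t$ disjoint from $h^*(C)$. So $\lambda(\bar x)=h_S(\bar c)$ has a solution for some $S$. By the claim, this solution is $h_S(\bar s)$ for some $\bar s$ in $B\cup S$, and then $\lambda(\bar s)=\bar c$. Now $\bar t$ and $h^*(\bar s)$ are disjoint, and $\lambda(\bar t)=\lambda(h^*(\bar s))$. By (C2) and (C3), $\bar t$ lies in $\Z\seq h^*(C)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix a small $B\prec G$. Given $x\in G$, choose a countable elementary substructure $(C,B\cap C)$ of the pair $(G,B)$ with $x\in C$. Let $W=B+C$. This subgroup is pure: if $n$ divides $b+c$, and $r\in\Z$ is congruent to $b$ modulo $n$, then $(b+c)/n=(b-r)/n+(c+r)/n$.

Every set confined over $W$ lies in $B\cup C$. Otherwise, by (C1), some $\bar t$ disjoint from $B\cup C$ satisfies $\lambda(\bar t)\in\bar c+B^m$, with $\lambda$ confining and $\bar c$ in $C$. By elementarity of the pair, some $\bar t'$ in $C\setminus B$ satisfies the same condition. Then $\bar t\cup\bar t'$ is confined over $B$ by (C2), which contradicts (C4).

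It follows that $W$ is closed, and that the graph of $f$ in $W$ is the union of its graphs in $B$ and in $C$. As a group, $W$ is the amalgamated sum of $B$ and $C$ over $B\cap C$. So, by Lemma \ref{lem:bnf}, $\tp(x/B)$ is determined by the countable set $B\cap C$ and the isomorphism type of $(C,x)$ over $B\cap C$. Therefore $|S_1(B)|\leq|B|^{\aleph_0}$. This shows that $(\Z,+,f)$ is stable, and hence so is its reduct $\cZ(A)$.

Finally, $x=(f(x)+x)-f(x)\in A-A$ for all $x\in\Z$. So $A\seq\N$ is not sufficiently sparse, and $\cZ(A)$ is not superstable by Theorem \ref{thm:sparse}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adler} H. Adler, \emph{Strong theories, burden, and weight}, unpublished note, 2007.

\bibitem{BaBr} M. Bays and E. Breuillard, \emph{Projective geometries arising from Elekes--Szab\'o problems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021).

\bibitem{BoCh} J. Bourgain and M.-C. Chang, \emph{On the size of $k$-fold sum and product sets of integers}, J. Amer. Math. Soc. \textbf{17} (2004).

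\bibitem{CoMS} G. Conant, \emph{Multiplicative structure in stable expansions of the group of integers}, Illinois J. Math. \textbf{62} (2018); arXiv:1704.00105.

\bibitem{CoSS} G. Conant, \emph{Stability and sparsity in sets of natural numbers}, Israel J. Math. \textbf{230} (2019); arXiv:1701.01387.

\bibitem{CoQS} G. Conant, \emph{Quantitative structure of stable sets in arbitrary finite groups}, Proc. Amer. Math. Soc. \textbf{149} (2021).

\bibitem{CDHJR} G. Conant, C. d'Elb\'ee, Y. Halevi, L. Jimenez, and S. Rideau-Kikuchi, \emph{Enriching a predicate and tame expansions of the integers}, J. Math. Log. \textbf{25} (2025); arXiv:2203.07226.

\bibitem{CoLa} G. Conant and M. C. Laskowski, \emph{Weakly minimal groups with a new predicate}, J. Math. Log. \textbf{20} (2020); arXiv:1809.04940.

\bibitem{CoPi} G. Conant and A. Pillay, \emph{Stable groups and expansions of $(\Z,+,0)$}, Fund. Math. \textbf{242} (2018); arXiv:1601.05692.

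\bibitem{Gio} M. Gioiello, \emph{On U-ranks of superstable expansions of finitely generated Abelian groups}, arXiv:2611.41183.

\bibitem{Hall} M. Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. \textbf{54} (1943).

\bibitem{Haw} C. Hawthorne, \emph{Automata and tame expansions of $(\Z,+)$}, arXiv:2007.00070.

\bibitem{HrAG} E. Hrushovski, \emph{Stable group theory and approximate subgroups}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem{HrPD} E. Hrushovski, \emph{On pseudo-finite dimensions}, Notre Dame J. Form. Log. \textbf{54} (2013).

\bibitem{HrWa} E. Hrushovski and F. Wagner, \emph{Counting and dimensions}, in: Model theory with applications to algebra and analysis, Vol. 2, Cambridge University Press, 2008.

\bibitem{HyPa} T. Hyttinen and G. Paolini, \emph{First-order model theory of free projective planes}, Ann. Pure Appl. Logic \textbf{172} (2021).

\bibitem{LaPo} Q. Lambotte and F. Point, \emph{On expansions of $(\mathbf Z,+,0)$}, Ann. Pure Appl. Logic \textbf{171} (2020); arXiv:1702.04795.

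\bibitem{MiCh} A. M. Mian and S. Chowla, \emph{On the $B_2$ sequences of Sidon}, Proc. Nat. Acad. Sci. India Sect. A \textbf{14} (1944).

\bibitem{PaSk} D. Palac\'in and R. Sklinos, \emph{On superstable expansions of free abelian groups}, Notre Dame J. Form. Log. \textbf{59} (2018).

\bibitem{PiWi} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006).

\bibitem{Pibook} A. Pillay, \emph{Geometric stability theory}, Oxford University Press, 1996.

\bibitem{PoSG} B. Poizat, \emph{Stable groups}, American Mathematical Society, 2001.

\bibitem{PoZ} B. Poizat, \emph{Superg\'en\'erix}, J. Algebra \textbf{404} (2014).

\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no four elements in arithmetic progression}, Acta Math. Acad. Sci. Hungar. \textbf{20} (1969).

\bibitem{TeWo} C. Terry and J. Wolf, \emph{Quantitative structure of stable sets in finite abelian groups}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1805.06847.

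\end{thebibliography}

\end{document}
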